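\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\epsilon}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\wit}{\mathrm{wit}}

\begin{document}

\title{Routing tables for directed disk graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider $n$ points in the plane, each with a radius in $[1,\Psi]$, and the \emph{directed} disk graph in which every point has an edge to all the points within its radius. Peleg and Roditty asked whether disk graphs admit an efficient compact routing scheme. We show that polylogarithmic schemes do not exist. For every constant $\Psi>\sqrt3$, a scheme with $n^{o(1)}$-bit addresses needs routing tables of $n^{2/3-o(1)}$ bits for any stretch up to $n^{1/2-\Omega(1)}$, and of $n^{3/4-o(1)}$ bits for stretch $5/4$. These bounds are unconditional, and they hold even if packets may use slightly enlarged disks. The first bound also applies to deciding at the source whether the destination is reachable, for which polylogarithmic tables suffice when $\Psi\le\sqrt3$. We then match the exponent $2/3$. With polylogarithmic addresses, tables of $\tilde O(n^{2/3})$ bits decide reachability for arbitrary radii, and support routing with stretch $O(\sqrt n)$ for constant $\Psi$. Finally, for constant $\Psi$ we obtain stretch $1+\eps$ with polylogarithmic addresses and tables of $\tilde O(n^{16/17})$ bits.
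\end{abstract}

\section*{Introduction}

The subject of this paper is the memory that the stations of a wireless network need in order to forward packets when their transmission ranges differ. A \emph{routing scheme} gives every vertex of a graph $I$ a \emph{table} and an \emph{address}. A packet for $v$ starts with the address of $v$ as its header. The vertex that holds the packet applies a fixed deterministic rule to its table and to the header, and obtains a new header and the name of the out-neighbor to which the packet goes next. (Names have $O(\log n)$ bits and come with the graph.) The scheme has \emph{stretch} $\sigma$ if, whenever $u$ reaches $v$, a packet from $u$ to $v$ arrives along a route of length at most $\sigma\,\delta_I(u,v)$, where $\delta_I$ is the distance in $I$. We write $u\leadsto v$ when $u$ reaches $v$. A \emph{reachability labeling} assigns tables and addresses so that the table of $u$ and the address of $v$ determine whether $u\leadsto v$.

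Every undirected graph has routing schemes with constant stretch, short addresses and sublinear tables~\cite{PU89,TZ01}. In unit disk graphs, stretch $1+\eps$ is possible with polylogarithmic tables and addresses~\cite{KMRS18,MW20}. Nothing of the kind holds for general directed graphs, where one usually settles for measuring the stretch against the roundtrip distance~\cite{RTZ08}. To approximate one-way distances, some structure is needed.

Disk graphs offer such structure. Given a set $V$ of $n$ points with distance function $\delta$ and radii $r(\cdot)$, the \emph{disk graph} $I=I(V,E,r)$, also called a transmission graph, has an edge $(p,q)$ of length $\delta(p,q)$ whenever $\delta(p,q)\le r(p)$. Peleg and Roditty~\cite{PR10} introduced the \emph{relaxed model}, in which one may use the edges of the graph $I'$ obtained by multiplying all radii by $1+\eps$, while the stretch is still measured against $I$. They showed that in this model disk graphs in doubling metrics have $(1+\eps)$-spanners of linear size, as undirected doubling metrics do. They closed with two questions: whether disk graphs also have efficient compact routing schemes, and whether they have efficient distance oracles.

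The second question led to a line of work in the Euclidean plane, which is also our setting. Let $\Psi$ bound the ratio between the largest and the smallest radius. Kaplan, Mulzer, Roditty and Seiferth~\cite{KMRS20} showed that for $\Psi<\sqrt3$ the reachability relation is that of a planar digraph with $O(n)$ vertices. By a theorem of Thorup~\cite{Th04}, it then has a labeling with $O(\log^2 n)$-bit tables and addresses. For arbitrary radii, oracles were given by An and Oh~\cite{AO22} and by de Berg~\cite{dB23}, who also asked for lower bounds. De Berg's reachability oracle can be split into tables and addresses of $\tilde O(\sqrt n)$ bits each. Most recently, An, Kadria, Mulzer and Roditty~\cite{AKMR26} obtained faster oracles and proved that the reachability sets have VC dimension at most four. They also showed that a planar representation exists for $\Psi=\sqrt3$ and may fail to exist for any larger ratio. To the best of our knowledge the question on routing has remained open, and no polynomial lower bound on tables or addresses was known in the plane.

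We answer this question in the negative. Fix any $\Psi>\sqrt3$ and allow addresses of $n^{o(1)}$ bits. Theorem~\ref{t:lower} shows that some table must have $n^{2/3-o(1)}$ bits, even if the stretch is allowed to be $n^{0.49}$. For stretch $5/4$, and hence for stretch $1+\eps$, the bound rises to $n^{3/4-o(1)}$. Only two different radii are used, headers may be arbitrarily long, and the bounds hold in the relaxed model. The $n^{2/3-o(1)}$ bound holds for reachability labelings too. Thus the analogy with undirected graphs, which holds for spanners, breaks down for routing in the simplest doubling metrics.

We complement this with upper bounds. Theorem~\ref{t:label} gives a reachability labeling with $\lceil\log n\rceil$-bit addresses and $\tilde O(n^{2/3})$-bit tables, for arbitrary radii. With polylogarithmic addresses, the optimal table size for reachability therefore jumps from polylogarithmic at $\Psi=\sqrt3$ to $n^{2/3\pm o(1)}$ for every larger ratio. For constant $\Psi$, Theorem~\ref{t:route} turns the labeling into a routing scheme with stretch $O(\sqrt n)$ that recognizes unreachable destinations at the source. Its table size is optimal among such schemes up to a factor $n^{o(1)}$. Theorem~\ref{t:eps} shows that sublinear tables are possible even with stretch $1+\eps$. In this last regime we do not determine the exponent, which lies between $3/4$ and $16/17$.

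The obstacle to a lower bound is that wherever two edges of a disk graph cross, one of them leaks into the other. Hence one cannot simply draw a hard network in the plane. We attach to each point of each wire a quadratic polynomial that bounds the set of sources able to get there, and we arrange that the polynomials meeting at a crossing differ by a constant. This makes every leak harmless. Used once, the resulting gadget needs far more crossings than it has destinations. Composing it with itself, one digit at a time, makes its size almost linear. The final count follows the grid argument of Gavoille, Peleg, P\'erennes and Raz~\cite{GPPR04}, and the use of polynomials with small integer coefficients is borrowed from Elekes's constructions in incidence geometry~\cite{El02}.

For the upper bounds we show that $m$ sources split the destinations into $O(m^3)$ classes, whereas the VC bound of~\cite{AKMR26} gives $O(m^4)$. The proof combines Hanani--Tutte parity, as used in~\cite{ADEP18,Ke17,AKMR26}, with a rank argument in the style of Frankl and Pach~\cite{FP83}. We pass from this bound to labels through orderings with few alternations, as Alon does~\cite{Al24}.

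Section~\ref{s:lower} contains the lower bounds. Section~\ref{s:upper} first constructs the reachability labeling and then builds the two routing schemes on top of it. Section~\ref{s:con} lists the problems that remain. Logarithms are to base $2$, $[L]=\{1,\dots,L\}$, and $\tilde O$ hides powers of $\log n$.

\section{Lower bounds on the table size}\label{s:lower}

Throughout this section $\Psi>\sqrt3$ is fixed. We may assume that $\Psi\le2$. Choose $\eps>0$ with $1+\eps<\frac12\sqrt{\Psi^2+1}$, which is possible precisely because $\Psi>\sqrt3$. We first reduce the geometry to drawings on a grid, then construct the hard drawing, and finally count.

\subsection{Circuits}

A \emph{circuit} is a finite directed graph whose vertices are points of $\mathbb Z^2$ and whose edges are unit segments, each used in one direction only. We describe circuits by their \emph{wires}, which are directed paths. Some vertices are \emph{crossings}, and the others are \emph{ordinary}. At a crossing, a horizontal wire and a vertical wire both go straight through. One of them is declared \emph{upper} and the other \emph{lower}. A walk is \emph{legal} if it never turns from the lower wire onto the upper wire at a crossing.

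We turn a circuit into a disk graph $I$ as follows. Scale it by $10$. Cut an open \emph{gap} of length $\Psi$ out of the middle of every edge. At every crossing, cut one more such gap, centered at the crossing, out of the upper wire. What remains falls into connected \emph{pieces}. There is one around each ordinary vertex, and there are three around each crossing: the lower piece, and the upper pieces before and after the crossing.

Put $O(1)$ points on each piece, including its ends and its ordinary vertex if it has one, with consecutive points at distance at most $1$. On a lower piece, put two points at distance $1/2$ from the crossing and none between them. A point at which a wire enters a gap gets radius $\Psi$. All other points get radius $1$.

\begin{lemma}[Realization]\label{l:real}
Every piece is strongly connected in $I$. In both $I$ and $I'$, there is an edge from one piece to another exactly when the second follows the first across a gap, or the first is the upper piece before a crossing and the second is the lower piece of that crossing. Hence a legal walk of $\lambda$ edges between ordinary vertices yields a path of length at most $10\lambda$ in $I$, and every path of $I'$ visits the pieces in the order of a legal walk.
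\end{lemma}
\begin{proof}
Points of different pieces are at distance at least $\frac12\sqrt{\Psi^2+1}>1+\eps$. This distance is attained between an end of an upper gap and a central point of the lower piece. So a point of radius $1$ has no edge leaving its piece, even in $I'$. A point of radius $\Psi$ reaches across its gap, and at a crossing it also reaches both central points of the lower piece. Every other piece is at distance more than $3>(1+\eps)\Psi$ from it.
\end{proof}

For $a'\le a$, an $a\times a'$ \emph{coil} is a wire that runs back and forth through $a'$ consecutive rows of length $a$ and meets no other wire. A path through it must visit the pieces at both ends of each row. Passing the coil therefore costs $10aa'\pm O(a)$, in $I$ as well as in $I'$.

\subsection{Distributors}

Fix integers $L\ge2$ and $k\ge9L^4$. Let $\cQ$ be the set of the $Q=k^3$ polynomials
\[
q(X)=\gamma_qX^2+\beta_qX+\alpha_q,\qquad \alpha_q,\beta_q,\gamma_q\in\{0,\dots,k-1\},
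\]
and let $K=3L^2k$. Then $0\le q(x)<K$ for all $x\in[L]$, and $K^2\le Q$.

A \emph{distributor of depth $j$} is a circuit drawn in a rectangle. On its bottom side it has \emph{inputs} $(x,y)$, for $x\in[L]$ and $0\le y<K^j$, in lexicographic order. It also has $Q^j$ \emph{targets}. Each target $v$ comes with a function $f_v:[L]\to\{0,\dots,K^j-1\}$ and a set $U_v\subseteq[L]$. We require two properties.
\begin{itemize}
\item[(D1)] If $x\in U_v$, then there is a legal walk from the input $(x,f_v(x))$ to $v$.
\item[(D2)] If there is a legal walk from the input $(x,y)$ to $v$, then either $y<f_v(x)$, or $y=f_v(x)$ and $x\in U_v$.
\end{itemize}
We construct a distributor for \emph{every} choice of the sets $U_v$. The functions $f_v$ and the locations of the inputs and targets will not depend on this choice. Thus each of the $k^{3j}$ targets records $L$ free bits, and all these bits concern only about $k^j$ inputs.

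At depth $0$ there is one target $v$, with $f_v=0$. It is the end of a horizontal wire that runs just above the inputs, and the input $(x,0)$ is joined to this wire exactly when $x\in U_v$.

Now let $j\ge1$ and $W=K^{j-1}$. For every $q\in\cQ$ take a distributor $\cD_q$ of depth $j-1$. A target $v$ of $\cD_q$ keeps its set $U_v$, and its function changes from $f_v$ to $Wq+f_v$. For every $q\in\cQ$ and $x\in[L]$ we lay a \emph{cable} $(q,x)$ of $W$ parallel wires, numbered $0,\dots,W-1$ from left to right. Wire $s$ leads from the input $(x,Wq(x)+s)$ to the input $(x,s)$ of $\cD_q$. We call $x$ the \emph{direction} of the cable. These wires give (D1). It remains to draw them so that the leaks do not violate (D2).

\paragraph{The order of the cables.}
The cables run upward side by side, and their order from left to right is governed by a time parameter $t$ that starts at $t_0=-2Lk$. The cable $(q,x)$ \emph{ends} at time $\gamma_q$. At a time $t\le\gamma_q$ it carries the polynomial
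\[
P^t_{q,x}(X)=q(X)-(\gamma_q-t)(X-x)^2 .
\]
The leading coefficient of this polynomial is $t$ for all cables. Its linear coefficient $\beta_q+2x(\gamma_q-t)$ is the \emph{position} of the cable. So cables with the same position carry polynomials that differ by a constant.

An \emph{event} is a time at which a cable ends or two cables of different directions have the same position. Between events, the cables are sorted by position, then by $\gamma_q$, then by $\alpha_q$. This is a total order, because two cables with the same direction, position and $\gamma_q$ also have the same $\beta_q$. At time $t_0$ the cables are grouped by increasing direction, since $2|t_0|>(k-1)(2L+1)$.

\paragraph{The fan-out.}
The cables of each direction $x$ are created in a separate area. The inputs $(x,y)$ continue upward as parallel wires. Each wire of each cable branches off from its input wire in a row of its own, runs right to the column required by the order at time $t_0$, and turns upward. Every wire in this area belongs to some input $(x,y)$. At each crossing, the wire with the smaller $y$ is upper, and ties are broken arbitrarily. Consequently,
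\begin{equation}\label{e:fan}
\parbox{0.85\textwidth}{a legal walk from the input $(x_0,y)$ leaves the fan-out on some wire $s$ of some cable $(p,x_0)$ with $y\le Wp(x_0)+s$.}
\end{equation}

\paragraph{The events.}
Let $t$ be an event, and consider a maximal group of cables that have the same position at time $t$. Just before $t$ they are consecutive and sorted by $(x,\gamma_q,\alpha_q)$. We rearrange them. The cables that end at time $t$ come first, sorted by $(\alpha_q,x)$. The others follow in the order they have just after $t$, that is, sorted by $(-x,\gamma_q,\alpha_q)$. The rearrangement is done by \emph{exchanges} of adjacent cables, where only pairs in the wrong order are exchanged. Afterwards, for every $q$ with $\gamma_q=t$, the cables $(q,1),\dots,(q,L)$ are consecutive and in this order, and we lead them into $\cD_q$.

In an exchange, each wire of one cable crosses each wire of the other. The cable whose polynomial has the smaller constant term at time $t$ is upper at all these crossings. If the two polynomials are equal, we call the exchange a \emph{tie}, and the cable that moves left is upper.

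\begin{lemma}[Leaks]\label{l:leak}
Suppose that a legal walk leaves the fan-out on the cable $(p,x_0)$, changes cables at least once, and arrives at the end of the cable $(q,x)$. Then $p(x_0)<q(x_0)$.
\end{lemma}
\begin{proof}
We begin with two observations on exchanges. First, the rearrangement preserves the relative order of cables of the same direction. Since a group starts out sorted by direction, the cable that moves left in an exchange has a strictly larger direction than the other one. Second, in a tie the lower cable does not end at time $t$. Indeed, a cable that ends is passed from the right only by another cable that ends and has a smaller $\alpha_q$, and such an exchange is not a tie.

Follow the walk, and let $\phi$ be the value at $x_0$ of the polynomial of the current cable at the current time. Initially $\phi=p(x_0)$, and at the end $\phi=q(x_0)$. Along a cable of direction $x'$, the value $\phi$ grows at rate $(x_0-x')^2\ge0$. The walk changes cables only from the upper to the lower cable of an exchange. This does not decrease $\phi$, and it increases $\phi$ unless the exchange is a tie.

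Suppose that $p(x_0)=q(x_0)$. Then all changes of cable occur at ties. By the first observation each of them decreases the direction, so $x<x_0$. By the second, the walk spends positive time on the cable $(q,x)$ after the last change. During this time $\phi$ grows at a positive rate, which is a contradiction.
\end{proof}

\begin{lemma}[Correctness]\label{l:correct}
The circuit satisfies (D2).
\end{lemma}
\begin{proof}
Consider a legal walk from the input $(x_0,y)$ to a target $v$ of $\cD_q$, and let $f_v$ denote the function of $v$ in $\cD_q$. Let $p$ and $s$ be as in~(\ref{e:fan}).

{\bf Case a:} The walk changes cables. By Lemma~\ref{l:leak}, $y<W(p(x_0)+1)\le Wq(x_0)+f_v(x_0)$.

{\bf Case b:} The walk does not change cables. The wires of one cable do not meet after the fan-out, so $p=q$ and the walk enters $\cD_q$ at the input $(x_0,s)$. By induction $s\le f_v(x_0)$, with equality only if $x_0\in U_v$. Hence $y\le Wq(x_0)+f_v(x_0)$, again with equality only if $x_0\in U_v$.
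\end{proof}

\paragraph{The size of the distributor.}
The cables cross many times, but they are thin compared with the distributors $\cD_q$. This keeps the area close to the number of targets.

\begin{lemma}[Size]\label{l:size}
There is an absolute constant $c$ such that for $h\le k$ a distributor of depth $h$ fits in a square of side $S=k^c\,k^{3h/2}$, and the walks in (D1) have at most $S$ edges.
\end{lemma}
\begin{proof}
Let $a_j$ and $b_j$ be the width and the height at depth $j$. There are $w=LQW$ cable wires, and the fan-out takes $O(w)$ rows and columns. Two cables are exchanged at most once, so the rest of the drawing consists of at most $(LQ)^2$ \emph{steps}, each being an exchange or the entry into some $\cD_q$.

Reserve a vertical strip of width $b_{j-1}+O(1)$, and $O(w)$ columns on each side of it. Any order-preserving move of the wires to new columns can be drawn without crossings in $w$ rows, one wire per row. To do so, first handle the wires that move right, starting from the rightmost, and then those that move left, starting from the leftmost.

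For an exchange, we free $W$ columns to the left of the left cable, and the wires of the right cable cross over to them one per row, starting from the leftmost. For the entry into $\cD_q$, we move its $L$ cables next to the left side of the strip, and all wires to their right to the other side of the strip. We place $\cD_q$ in the strip, turned clockwise by a right angle. Its inputs now face left and are ordered from top to bottom, so the wires turn into them without crossing.

It follows that for some $G=O((LQ)^3)$ we have $a_0,b_0\le G$ and
\[
a_j\le b_{j-1}+GK^{j-1},\qquad b_j\le Q\,a_{j-1}+GK^{j-1}.
\]
Since $K\le Q^{1/2}$, induction gives $a_j\le(j+1)GQ^{j/2}$ and $b_j\le(j+1)GQ^{(j+1)/2}$. A wire has $O(b_j+Ga_j)$ edges before it enters a distributor of depth $j-1$. Summing over $j\le h$ and using $L,h\le k$ proves the lemma.
\end{proof}

\subsection{From distributors to routing tables}

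We can now prove the main result of this section.

\begin{theorem}\label{t:lower}
For every $\Psi>\sqrt3$ there are constants $\eps,C>0$ such that the following holds. Let $n,\ell\ge2$ and $\kappa=2^{C\sqrt{\log n\log\ell}}$. Consider schemes for $n$-point disk graphs in the plane with radii in $[1,\Psi]$, whose addresses have at most $\ell$ bits and whose tables have at most $T$ bits.
\begin{itemize}
\item[(a)] Every reachability labeling has $T\ge\lfloor n^{2/3}/\kappa\rfloor$.
\item[(b)] Every routing scheme with stretch at most $\sqrt n/\kappa$ has $T\ge\lfloor n^{2/3}/\kappa\rfloor$.
\item[(c)] Every routing scheme with stretch at most $5/4$ has $T\ge\lfloor n^{3/4}/\kappa\rfloor$.
\end{itemize}
Parts (b) and (c) hold for headers of any length, and even if packets may use the edges of $I'$.
\end{theorem}

Note that $\kappa=n^{o(1)}$ whenever $\ell=n^{o(1)}$. Taking $\ell$ to be a small power of $n$ also shows that the tables or the addresses must have $n^{\Omega(1)}$ bits.

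\begin{proof}
Let $L=2\ell+4$ and $k=\lceil2^{\sqrt{\log n\log L}}\rceil$. For $C$ large enough, $\kappa$ exceeds any given fixed power of $k$, and there is nothing to prove if $n\le\kappa$. We may therefore assume that $\log L\le\frac1{100}\log n$, so $k\ge L^{10}\ge9L^4$.

Write $N=k^h$. If $N^3\le n$, then $h\le\log n/(3\log k)$. This gives $h\le k$ and $(3L^2)^h\le L^{3h}\le k$. So a distributor of depth $h$ has $N^3$ targets and $m=LK^h$ inputs, where $N\le m\le k^2N$, and its side is $S=k^cN^{3/2}$. In each case below we take the largest $h$ for which our bound on the number of points is at most $n$, and pad the graph with isolated points. We let every $U_v$ range over the subsets of $[L]$ that contain $L$. Points are named by their locations, so that names do not depend on the sets $U_v$.

In each case there will be $R$ targets, and all the sets $U_v$ will be determined by the addresses of the targets and the tables of $O(m)$ fixed points. There are $2^{(L-1)R}$ choices of the sets, so $(L-1)R\le(\ell+1)R+O(m(T+1))$. By the choice of $L$, this yields
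\begin{equation}\label{e:count}
T+1=\Omega(LR/m).
\end{equation}

{\bf Case a:} Realize one distributor. It has $O(S^2)=k^{O(1)}N^3$ points, so $N^3\ge n/k^{O(1)}$. By (D1), (D2) and Lemma~\ref{l:real}, the input $(x,f_v(x))$ reaches $v$ if and only if $x\in U_v$. Hence the tables of the inputs and the addresses of the targets determine the sets $U_v$. With $R=N^3$, (\ref{e:count}) gives $T+1=\Omega(N^2/k)\ge n^{2/3}/k^{O(1)}$.

{\bf Case b:} We add a \emph{bypass}. Extend each input backward by a short wire that starts at a \emph{source}. These $m$ wires are crossed first by a \emph{collecting} wire, which is lower at all its crossings, and then by a \emph{feeding} wire, which is upper at all its crossings. An $S\times S$ coil leads from the end of the collecting wire to the start of the feeding wire. The graph still has $O(S^2)$ points. Since $L\in U_v$, every source reaches every target through the bypass.

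The \emph{gate} of a source consists of its piece and the next one, which is the upper piece before the collecting wire. It has $O(1)$ points. A packet leaves the gate either by \emph{entering the bypass} or by \emph{going straight}. Which of the two happens is determined by the tables in the gate and the address of the destination. A packet that has gone straight can never get onto the collecting wire or the feeding wire.

Send a packet from the source of $(x,f_v(x))$ to $v$. If $x\notin U_v$, then by (D2) a packet that goes straight never arrives, so the packet enters the bypass. If $x\in U_v$, then the distance to $v$ is $O(S)$, whereas the bypass costs $\Omega(S^2)$. As $S\ge\sqrt n/k^{O(1)}$, the bound on the stretch forces the packet to go straight. So the tables in the gates and the addresses determine the sets $U_v$, and we conclude as in case~a.

{\bf Case c:} We let the same $m$ sources serve $m$ distributors, and use coils to make the leaks between them too slow to be useful. Let $a$ be an even integer close to $C_1k^cm$, for a large constant $C_1$. Draw $m$ horizontal \emph{trunks}, $2a$ rows apart and directed to the right, one for each input and ordered from top to bottom. Each trunk starts at a source. Near the sources we attach a bypass as in case~b, with an $a\times a/2$ coil.

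Each distributor is assigned a vertical slab of width $O(a)$. In this slab a \emph{tap} branches off from every trunk, passes through an $a\times a$ coil just above that trunk, and then runs up across the higher trunks. The taps use separate columns to the right of the coils, with lower trunks further to the right, so they do not cross each other. A tap is upper at each crossing with a trunk.

Above the trunks we stack the distributors, turned as in Lemma~\ref{l:size}, in $\lceil\sqrt m\rceil$ columns of at most $\lceil\sqrt m\rceil$ distributors each. To the left of each column we leave a corridor of width $O(m^{3/2})$. An order-preserving move, drawn in $m^2$ rows, brings the taps into the corridors, from which they turn into the inputs without crossings. Since $S\le k^cm^{3/2}$, this array has side $O(k^cm^2)$. The whole circuit fits in a square of side $O(ma)$ and yields $k^{O(1)}N^4$ points, so $N^4\ge n/k^{O(1)}$.

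Let $D=10a^2$. The coil of a tap costs $D\pm O(a)$, and the coil of the bypass costs $D/2\pm O(a)$. Outside the coils, the walk from a source along its trunk, a tap and a walk of (D1) has length $O(ma)$, and so does the same walk preceded by the bypass. For $C_1$ large, these error terms add up to less than $D/100$.

Send a packet from the source of $(x,f_v(x))$ to a target $v$ of any of the distributors. Every route to $v$ passes the coil of a tap. If $x\in U_v$, then the distance is at most $1.01D$, and entering the bypass costs at least $1.49D$. If $x\notin U_v$, then the distance is at most $1.51D$, through the bypass. In that case a packet that goes straight must, by (D2), enter the distributor of $v$ from the tap of another trunk. It can get onto that tap only from its trunk, and onto that trunk only from a tap whose coil it has already passed. So it passes two coils and pays at least $1.99D$.

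Both $1.49/1.01$ and $1.99/1.51$ exceed $5/4$. Hence the packet goes straight if and only if $x\in U_v$. Now $R=mN^3$, and (\ref{e:count}) gives $T+1=\Omega(N^3)\ge n^{3/4}/k^{O(1)}$.
\end{proof}

\section{Routing with sublinear tables}\label{s:upper}

We first match the lower bound for reachability. We then use the same labeling to route, once with tables of the same size and once with stretch $1+\eps$.

\subsection{Reachability labeling for arbitrary radii}

The only geometric fact we need is the following lemma from~\cite{AKMR26}.

\begin{lemma}[Crossing paths]\label{l:cross}
Draw the edges of a disk graph as segments. If a path from $p$ to $v$ and a path from $p'$ to $v'$ have a common point, then $p\leadsto v'$ or $p'\leadsto v$.
\end{lemma}
\begin{proof}
Let the edges $(a,b)$ and $(a',b')$ of the two paths contain the point $o$, where a path without edges counts as an edge with equal ends. By symmetry we may assume that $\delta(o,b')\le\delta(o,b)$. Then $\delta(a,b')\le\delta(a,b)\le r(a)$, so $p\leadsto v'$.
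\end{proof}

Let $H$ be a finite set of points, and let a set $B(v)\subseteq H$ be given for each of finitely many points $v$, called \emph{destinations}. We call this family \emph{non-crossing} if there are polygonal curves $P_v(p)$ from $p$ to $v$, for all $v$ and $p\in B(v)$, such that
\[
P_v(p)\cap P_{v'}(p')=\emptyset\qquad\text{whenever } p\in B(v)\setminus B(v')\text{ and }p'\in B(v')\setminus B(v).
\]
The property is preserved when we pass to a subset of $H$ or of the destinations. Disjoint curves stay disjoint under small perturbations. So, after moving the destinations slightly, we may assume that the curves are in general position and meet $H$ only at their starting points. By Lemma~\ref{l:cross}, the sets $B(v)=\{p: p\leadsto v\}$ of a disk graph form a non-crossing family.

\begin{lemma}[Cubic bound]\label{l:cubic}
A non-crossing family with $|H|=m\ge1$ has at most $2m^3$ distinct sets.
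\end{lemma}
\begin{proof}
Keep one destination for each distinct set $B$, and write $P_B(p)$ for its curves. Choose a generic point $o$ and draw the segments $op$ for $p\in H$. All computations are modulo $2$. For $p\in B$ and $z\in H\setminus B$, let $\omega_B(p,z)$ be the number of crossings of $P_B(p)$ with $oz$. For all other $p$ and $z$, let $\omega_B(p,z)=0$. For distinct $a,b,c,d\in H$, put
\[
e_B(ab,cd)=\sum_{p\in\{a,b\}}\ \sum_{z\in\{c,d\}}\omega_B(p,z).
\]
Let $\chi(ab,cd)=1$ if $a,b$ separate $c,d$ in the cyclic order of the segments around $o$, and let $\chi(ab,cd)=0$ otherwise. Exactly one of the three ways to split four points into two pairs has $\chi=1$.

Suppose that $B$ meets $\{a,b,c,d\}$ in $\{a,b\}$ and $B'$ meets it in $\{c,d\}$. The closed curve formed by $oa,P_B(a),P_B(b),ob$ and the closed curve formed by $oc,P_{B'}(c),P_{B'}(d),od$ cross an even number of times. The curves of $B$ involved here are disjoint from those of $B'$, and there is a crossing at $o$ exactly when $\chi(ab,cd)=1$. Therefore
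\begin{equation}\label{e:parity}
e_B(ab,cd)+e_{B'}(cd,ab)=\chi(ab,cd).
\end{equation}

Assign to $B$ a vector over $\mathbb F_2$ with the following coordinates: the indicator $[J\subseteq B]$ for every $J\subseteq H$ with $|J|\le3$, and the product $\omega_B(p,z)\,[y\in B]$ for every ordered triple $(p,z,y)$ of distinct points of $H$. There are at most $2m^3$ coordinates, so it suffices to show that these vectors are linearly independent.

Suppose that the vectors of a nonempty subfamily $\cG$ sum to zero. Some set is contained in an odd number of members of $\cG$, for instance a maximal member. Let $J$ be a minimal such set. The coordinates of the first kind show that $|J|\ge4$. By inclusion--exclusion and the minimality of $J$, every subset of $J$ equals $B\cap J$ for an odd number of sets $B\in\cG$.

{\bf Case a:} $|J|\ge5$. Fix five points of $J$. For every pair $ab$ of them choose $B_{ab}\in\cG$ with $B_{ab}\cap J=\{a,b\}$. Add up (\ref{e:parity}) over the $15$ unordered choices of two disjoint pairs. On the right, each of the five $4$-subsets contributes $1$, for a total of $1$. On the left, each term $\omega_{B_{ab}}(p,z)$ appears twice, for a total of $0$. This is a contradiction.

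{\bf Case b:} $|J|=4$. Let $\Sigma$ be the sum of $e_B(B\cap J,J\setminus B)$ over all $B\in\cG$ with $|B\cap J|=2$. Fix a split of $J$ into pairs $ab$ and $cd$. By (\ref{e:parity}), all sets with $B\cap J=\{a,b\}$ contribute the same value, and so do all sets with $B\cap J=\{c,d\}$. Both kinds are odd in number, so together they contribute $\chi(ab,cd)$. Thus $\Sigma=1$.

On the other hand, let $J=\{p,z,y,y'\}$. The value $\omega_B(p,z)$ vanishes unless $p\in B$ and $z\notin B$. In that case $|B\cap J|=2$ holds exactly when $[y\in B]+[y'\in B]=1$. Hence
\[
\Sigma=\sum_{(p,z,y)}\ \sum_{B\in\cG}\omega_B(p,z)\,[y\in B],
\]
where the outer sum is over the ordered triples of distinct points of $J$. Each inner sum is a coordinate of the zero vector, so $\Sigma=0$. This is again a contradiction.
\end{proof}

We use a theorem of Chazelle and Welzl~\cite{CW89}, in the form that follows from Haussler's packing lemma~\cite{Ha95}; see also~\cite{Al24}. Let $d>1$ be a constant, and consider a family of subsets of a $g$-element set such that any $m$ of its members split the elements into $O(m^d)$ classes according to membership. Then the elements can be ordered so that every member is a union of $O(g^{1-1/d})$ intervals. With Lemma~\ref{l:cubic} this gives the following.

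\begin{lemma}[Intervals]\label{l:int}
Any $g$ destinations of a non-crossing family can be ordered so that for every $p\in H$ the set $\{v:p\in B(v)\}$ is a union of $O(g^{2/3})$ intervals.
\end{lemma}

Apply this to the sets $B(v)=\{p:p\leadsto v\}$. Let the address of a vertex be its rank in the order, and let its table list its intervals. We obtain the labeling that matches Theorem~\ref{t:lower}(a).

\begin{theorem}\label{t:label}
Disk graphs in the plane with arbitrary radii have a reachability labeling with addresses of $\lceil\log n\rceil$ bits and tables of $O(n^{2/3}\log n)$ bits.
\end{theorem}

\subsection{Routing with the same table size}\label{s:same}

From now on the radii lie in $[1,\Psi]$. We treat $\Psi$ and $0<\eps\le1/2$ as constants. Partition the plane into half-open square \emph{cells} whose side is the power of two in $(\eps/4,\eps/2]$. Two points of the same cell are within distance $\eps$, and so are joined in both directions. Choose a \emph{leader} in each nonempty cell. The address of a vertex includes its own name and the name of its leader.

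Each vertex $u$ lists the leaders of the $O(1)$ nonempty cells that lie entirely within distance $1$ of it. If the destination is in one of these cells, the source $u$ sends the packet to it directly. Otherwise the destination is at distance at least $1/2$, and we route to its leader, which delivers the packet in one more hop. This changes the distance and the length of the route by at most $\eps$ each. So it suffices to route to leaders.

We first describe a scheme for the subgraph induced by a union of cells, $z_0$ of which are nonempty. Its routes have length $O(z_0)$. Form the \emph{cell graph}, which has an arc from one cell to another whenever some edge of $I$ leads from the first to the second. Its out-degree is $O(1)$. The leader of a cell stores one such edge for each outgoing arc, together with the name of the next leader, so an arc can be simulated by at most three hops. Order the vertices of the subgraph by Lemma~\ref{l:int}.

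Let $Z$ be a strong component of the cell graph, with $z$ cells. Fix an in-tree and an out-tree of $Z$ with a common root, and number the cells in preorder of the out-tree. There are $O(z)$ arcs leaving $Z$, and the head of each of them reaches $O(n^{2/3})$ intervals. Overlay these intervals and the ranks of the $z$ leaders of $Z$. The result is a \emph{directory} of $O(zn^{2/3})$ disjoint intervals. For each leader $v$ reachable from $Z$, it specifies either the cell of $v$ in $Z$, or a cell of $Z$ and an arc from it that leaves $Z$ and whose head reaches $v$.

Cut the directory into $z$ consecutive parts of $O(n^{2/3})$ intervals, and store the $i$th part at the leader of the $i$th cell. Each leader also stores its parent in the in-tree. For each of its $O(1)$ children in the out-tree, it stores the range of preorder numbers and the range of the directory in the subtree of that child.

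A packet in $Z$ climbs to the root, descends to the cell that holds the entry of $v$, and copies the entry into its header. It then returns to the root and descends to the specified cell, where it either arrives or leaves $Z$. This takes $O(z)$ hops. No component is entered twice, so the route has length $O(z_0)$.

To bound the stretch, build this scheme for each half-open square of side $2^{i+1}$ whose corners have coordinates divisible by $2^i$, for $0\le i\le\lceil\log(n\Psi)\rceil$. A vertex lies in $O(\log n)$ of these squares. For each of them, it stores its own intervals, and its address holds an identifier of the square and the rank of its leader there. The source picks a smallest square within which it reaches the destination. If there is none, it reports that the destination is unreachable.

Every path of length at most $2^i$ lies in a square of level $i$. So if the chosen square has level $i$, the distance to the destination is $\Omega(2^i)$. The route has length $O(\min\{n,4^i\})=O(2^i\sqrt n)$. We have proved the following.

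\begin{theorem}\label{t:route}
For every constant $\Psi$, disk graphs in the plane with radii in $[1,\Psi]$ have a routing scheme with stretch $O(\sqrt n)$, addresses and headers of $O(\log^2n)$ bits, and tables of $O(n^{2/3}\log^2n)$ bits. The source recognizes unreachable destinations.
\end{theorem}

\subsection{Routing with stretch $1+\eps$}

To obtain a small stretch, the source has to choose, among the \emph{hubs} that are close enough to it, one from which the destination is a short way off. The set of close hubs can be arbitrary, so Lemma~\ref{l:int} does not apply to it directly. The next lemma deals with this. It relies on the strong Hanani--Tutte theorem~\cite{Tu70}: a graph is planar if it can be drawn so that any two edges without a common endpoint cross an even number of times.

\begin{lemma}[Witnesses]\label{l:wit}
Consider a non-crossing family with at most $n$ destinations and $1\le|H|=b\le n$. Let $\cA$ be a collection of $n^{O(1)}$ subsets of $H$. One can give each destination $v$ an address of $O(\log^3n)$ bits, and each $A\in\cA$ a table of $\tilde O(n^{3/4}b^{1/4})$ bits, from which one finds an element of $A\cap B(v)$ or decides that there is none.
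\end{lemma}
\begin{proof}
Call a pair $(A,v)$ \emph{simple} if $A\cap B(v)$ has exactly one element, and denote that element by $\wit(A,v)$. We first isolate witnesses in the standard way~\cite{VV86}. For each $A$ and each $0\le i\le\log b+1$, take $O(\log n)$ random subsets of $A$ at sampling rate $2^{-i}$. With positive probability, whenever $A\cap B(v)\neq\emptyset$, one of the subsets of $A$ forms a simple pair with $v$. Replace $\cA$ by the collection of all these subsets. It now suffices to build a structure that outputs only elements of $A\cap B(v)$, and does output one whenever $(A,v)$ is simple.

For an unordered pair of sets $A,A'\in\cA$, define a graph on $A\cup A'$. It has the edge $\{\wit(A,v),\wit(A',v)\}$ for every $v$ for which both pairs are simple and the two witnesses differ. For such a $v$, the set $B(v)\cap(A\cup A')$ is exactly this edge. Draw the edge along the two curves that lead to $v$. Edges without a common endpoint are then disjoint, so the graph is planar. Orient it so that all out-degrees are at most $5$.

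Say that $A'$ \emph{beats} $A$ at $v$ if $\wit(A,v)$ is $\wit(A',v)$ or one of its out-neighbors in this graph. Of any two sets that are simple with $v$, one beats the other, and each beats itself. It follows that among any $t$ such sets, at least $t/2$ each beat at least $t/4$ of them. Indeed, if $t'$ of the sets fail to do so, then one of these beats at least $t'/2$ of them, and so $t'<t/2$.

Let $s=\lceil(n/b)^{1/4}\rceil$. Initially all sets are \emph{active} and all simple pairs are \emph{open}. We proceed in rounds. In a round with $M$ active sets, draw $s$ \emph{pivots} uniformly and independently among them. Every destination $v$ that is simple with some pivot chooses such a pivot $A'$ that beats at $v$ the largest number of sets $A$ with $(A,v)$ open. These pairs are closed, and $v$ joins the \emph{class} $(A',\wit(A',v))$. There are at most $sb$ classes. Order each of them by Lemma~\ref{l:int}, and append to the address of $v$ its class and its rank there.

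For every class $(A',p)$, an active set $A$ stores its at most six \emph{candidates}. These are the elements of $A$ among $p$ and the out-neighbors of $p$ in the graph of $A$ and $A'$. With each candidate it stores the candidate's intervals in that class. A query can thus test which candidates belong to $B(v)$, and it finds $\wit(A,v)$ if the pair was closed in this round. By concavity, the number of intervals stored by $A$ in one round is
\[
O\big((sb)^{1/3}n^{2/3}\big)=O(n^{3/4}b^{1/4}).
\]

Suppose that more than $Mn/s$ pairs are open at the start of a round. At least half of them belong to destinations with at least $M/(2s)$ open pairs. For such a destination, with probability at least $1-(1-\frac1{4s})^s>\frac15$ some pivot beats a quarter of its open sets. So some choice of pivots closes at least a $1/40$ fraction of the open pairs, and we fix such a choice.

After $O(\log n)$ rounds at most $Mn/s$ pairs remain open. At least half of the active sets then have at most $2n/s=O(n^{3/4}b^{1/4})$ open pairs each. These sets list the destinations and witnesses of their open pairs explicitly. Those pairs are closed, and the sets become inactive. Repeating this $O(\log n)$ times deactivates all sets, after $O(\log^2n)$ rounds in total.
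\end{proof}

We now describe the scheme, using the cells and leaders of Section~\ref{s:same}. Let $\rho=\lceil n^{4/17}\rceil$. Partition the plane by a grid into half-open \emph{blocks} of side $\rho$, each of which is a union of cells. A leader is a \emph{hub} if its cell comes within distance $\Psi$ of a grid line. Among the $\Theta(\rho)$ diagonal shifts of the grid by multiples of the cell side, a given leader is a hub for only $O(1)$. We can therefore fix a shift for which the set $H$ of hubs has size $O(n/\rho)$.

For a leader $v$, let $B(v)$ be the set of hubs in the block of $v$ that reach $v$ by a path inside this block. These sets form a non-crossing family. Indeed, paths in different blocks are disjoint, and within one block Lemma~\ref{l:cross} applies to the induced disk graph.

A path with the fewest edges inside a block has at most two vertices in each cell. So there is a bound $\Lambda=O(\rho^2)$, with $\Lambda\ge1$, such that any two vertices joined by a path inside a block are at distance at most $\Lambda$ in $I$.

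Every vertex $u$ stores the following.
\begin{itemize}
\item[(i)] The first edge of a shortest path to every leader $v$ with $\delta_I(u,v)\le\Lambda/\eps$. There are $O(\rho^4)$ such leaders.
\item[(ii)] The first edge of a shortest path to every hub that it reaches.
\item[(iii)] The table of Lemma~\ref{l:wit} for the set $A_{u,\tau}=\{p\in H:\delta_I(u,p)\le\tau\}$, for each of the $O(\log n)$ powers $\tau\ge1$ of $1+\eps$ up to $2(n\Psi+1)$.
\end{itemize}
The address of a vertex includes the address that Lemma~\ref{l:wit} gives to its leader. A target on list (i) or (ii) stays on that list as the packet moves along a shortest path to it, so such targets are reached by shortest paths.

To route to a leader $v$, the source $u$ uses list (i) if $v$ is on it. Otherwise it finds the least $\tau$ for which $A_{u,\tau}\cap B(v)$ is nonempty, and an element $p$ of this set. The packet travels to $p$ by list (ii). From there it travels to $v$ by list (i), which is possible since $\delta_I(p,v)\le\Lambda$.

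\begin{lemma}[Stretch]\label{l:stretch}
If $v$ is a leader and $u\leadsto v$, then the packet arrives along a route of length at most $(1+4\eps)\delta_I(u,v)$.
\end{lemma}
\begin{proof}
Let $d=\delta_I(u,v)$. We may assume that $d>\Lambda/\eps$. Then a shortest path from $u$ to $v$ does not lie inside the block of $v$. Let $y$ be the vertex at which it enters that block for the last time. The edge into $y$ has length at most $\Psi$, so the leader $p'$ of the cell of $y$ is a hub. Moreover, $p'\in B(v)$ and $\delta_I(u,p')\le d+1$. Hence the source finds a hub for some $\tau\le(1+\eps)(d+1)$. The route has length at most
\[
\tau+\Lambda\le(1+\eps)^2d+\eps d\le(1+4\eps)d.\qedhere
\]
\end{proof}

The tables have $\tilde O(\rho^4+n/\rho+n/\rho^{1/4})=\tilde O(n^{16/17})$ bits. Combining Lemma~\ref{l:stretch} with the reduction to leaders, and scaling $\eps$ by a constant, gives our last theorem.

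\begin{theorem}\label{t:eps}
For all constants $\Psi$ and $\eps>0$, disk graphs in the plane with radii in $[1,\Psi]$ have a routing scheme with stretch $1+\eps$, addresses and headers of $O(\log^3n)$ bits, and tables of $\tilde O(n^{16/17})$ bits.
\end{theorem}

\section{Concluding remarks and open problems}\label{s:con}

With short addresses and a constant radius ratio above $\sqrt3$, routing tables for disk graphs in the plane can be sublinear but must be polynomial. For reachability, the restriction to the plane is what makes a sublinear bound possible. In $\mathbb R^3$ wires can pass each other without leaking. Place $L$ parallel wires in one plane and $\Theta(n/L)$ perpendicular wires in a parallel plane, and add a one-way link from wire $x$ to wire $v$ when $x\in U_v$. The count in~(\ref{e:count}) then gives $T+1=\Omega(n/\ell)$ for every reachability labeling, again with only two radii.

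Three questions remain in the plane. Is $n^{3/4}$ the true table size for stretch $1+\eps$? Can tables of $n^{2/3+o(1)}$ bits support a stretch that is a large constant, or polylogarithmic, rather than $O(\sqrt n)$? And what is the best bound when tables and addresses may be equally long? For reachability it is now known to lie between $n^{\Omega(1)}$ and $\tilde O(\sqrt n)$.

\end{document}
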